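\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sphere}{\mathbb S^{n-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks[2]

\title[The isotropic $L_p$ dual Minkowski problem]{The exact number of solutions to the isotropic $L_p$ dual Minkowski problem near the centro-affine point in every dimension}
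\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tao recently counted the solutions of the planar isotropic $L_p$ dual Minkowski problem. We obtain the exact count in every dimension $n\ge3$, with no symmetry assumption, for all $(p,q)$ in a punctured neighborhood of the centro-affine point $(-n,n)$. The number of nonconstant solutions up to rotation is given by an explicit formula and takes every value from $0$ to $\lfloor n/2\rfloor$. Each solution is invariant under a group $O(r)\times O(n-r)$. We also prove that the formula is a lower bound on the whole quadrant $p<0<q$, and that, in contrast with the plane, it is not exact along the whole segment $q-p=2n$.
\end{abstract}

\maketitle

\section{Introduction}

Minkowski-type problems ask for a convex body with a prescribed geometric measure; see Schneider \cite{Sch14}. The $L_p$ Minkowski problem of Lutwak \cite{Lut93} and the dual Minkowski problem of Huang, Lutwak, Yang and Zhang \cite{HLYZ16} are both contained in the $L_p$ dual Minkowski problem of Lutwak, Yang and Zhang \cite{LYZ18}. For constant data, this problem is the equation
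\begin{equation}\label{eq:main}
 u^{1-p}\,(u^2+|\nabla u|^2)^{\frac{q-n}{2}}\det(\nabla^2u+uI)=1,\qquad u>0,
\end{equation}
on $\sphere$. Let $N_n(p,q)$ be the number of its nonconstant $C^2$ solutions up to rotation.

In the plane the equation has a first integral, and the count is governed by a period function. Andrews \cite{And03} settled the case $q=2$, Liu and Lu \cite{LL22} studied $p=0$, and Li and Wan \cite{LW22} treated large regions of the $(p,q)$-plane. Tao \cite[Theorem~1.1]{Tao26} then determined $N_2(p,q)$ for all $(p,q)$. In particular, for $p<0<q$ and $(p,q)\ne(-2,2)$, a solution of least period $\pi$ exists exactly when $q-p>4$ and $\frac1q+\frac1{-p}>1$, and it is unique up to rotation.

For $n\ge3$ the period method is not available, and the known results assert either uniqueness or nonuniqueness. At $(-n,n)$ the solutions are the centered ellipsoids with the volume of the unit ball. Brendle, Choi and Daskalopoulos \cite{BCD17} proved $N_n(p,n)=0$ for $-n<p<1$. Ivaki and Milman \cite{IM23} proved that even solutions are constant if $p\ge-n$, $q\le n$ and $(p,q)\ne(-n,n)$, and Hu and Ivaki \cite{HI23} proved $N_n=0$ for $-n<p\le-1$, $n-1\le q\le n$. The work closest to ours is that of Liu and Lu \cite{LL26}, who showed that $N_n(p,n)=0$ for $p$ slightly below $-n$; see also Rajpal \cite{Raj26}. Nonconstant solutions were constructed by Chen, Chen and Li \cite{CCL21} in part of the region $q-p>2n$, and for supercritical exponents by Du, Liu and Lu \cite{DLL21} and in \cite{LL26}. To our knowledge, $N_n(p,q)$ has not been determined in any case with $n\ge3$ in which it is finite and nonzero.

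We extend Tao's count to all dimensions in a full neighborhood of $(-n,n)$. For $p<0<q$ put
\[
 D_r=\frac rq+\frac{n-r}{-p}-1,\qquad
 M_n(p,q)=\#\bigl\{r\in\{1,\dots,n-1\}:\ (q-p-2n)D_r>0\bigr\}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge3$. There is $\eps_n>0$ such that, if $0<|p+n|+|q-n|<\eps_n$, then
\[
 N_n(p,q)=M_n(p,q).
\]
Explicitly, $N_n(p,q)=0$ if $p+q=0$, and otherwise, with $\tau=q(p+n)/(p+q)$,
\[
 N_n(p,q)=
 \begin{dcases}
  \ceil{\tau}-1, & 0<\tau<q/2,\\
  \ceil{n-\tau}-1, & q/2<\tau<n,\\
  0, & \text{otherwise}.
 \end{dcases}
\]
Each $r$ counted by $M_n(p,q)$ contributes one solution, which is $O(r)\times O(n-r)$-invariant after a rotation. In particular, all solutions are even.
\end{theorem}

No direction of approach to $(-n,n)$ is excluded, and the curves $D_r=0$ and the line $q-p=2n$ are covered. The constant $\eps_n$ comes from compactness and is not explicit. We do not determine $N_n$ outside this neighborhood, but we prove the following on the whole quadrant.

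\begin{theorem}\label{thm:global}
Let $n\ge3$ and $p<0<q$.
\begin{enumerate}
\item The number of nonconstant even solutions of \eqref{eq:main}, up to rotation, is at least
\[
 M_n(p,q)+(n-1)\,\#\{k\in\mathbb N:\ k\ge2,\ 2k(2k+n-2)<q-p\}.
\]
\item If $q-p=2n$ and $0<q<2\lfloor\frac{n-1}2\rfloor$, there is a nonconstant even solution, although the bound in \textup{(1)} is zero.
\end{enumerate}
\end{theorem}

For $n=2$ and $(p,q)\ne(-2,2)$, the expression in (1) is exactly the number of nonconstant even solutions in Tao's classification. For $n\ge3$ it is exact near $(-n,n)$ by Theorem~\ref{thm:main}, and (2) shows that it is not exact everywhere. Within this quadrant, \cite{CCL21} gives one nonconstant solution when $q-p>2n$ and all $D_r$ are positive; there (1) gives at least $n-1$.

The proof of Theorem~\ref{thm:main} has two parts. The first establishes symmetry. As in \cite{LL26}, we use an identity of Chou--Wang type and pass to the centro-affine limit. In our situation, however, there is no a priori bound, since solutions become arbitrarily eccentric near the curves $D_r=0$. Bounded eccentricity is handled by a Lyapunov--Schmidt reduction. For unbounded eccentricity we estimate the dimension of the orbit of a solution under rotations.

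The second part counts the invariant solutions. They satisfy a nonautonomous ordinary differential equation, which we write in variables that turn ellipsoids into constants. The count then depends on one function $R$ of the eccentricity, which replaces the period. We prove that $R$ is monotone on the entire half-line.

Section~\ref{sec:2} contains the basic identities and the differential equation. Section~\ref{sec:3} proves symmetry and Section~\ref{sec:4} proves monotonicity. Theorems~\ref{thm:main} and~\ref{thm:global} are proved in Sections~\ref{sec:5} and~\ref{sec:6}.

\section{Preliminaries}\label{sec:2}

Throughout, $n\ge3$, $p<0<q$, and
\[
 \alpha=p+n,\qquad \beta=q-n.
\]
The unit ball is $B$, and spherical measure is normalized to have mass one.

\subsection{The moment identity}\label{sec:2.1}
For a solution $u$, the matrix $\nabla^2u+uI$ is positive definite at a minimum point and never singular. Hence \eqref{eq:main} is elliptic, $u$ is smooth, and $u$ is the support function of a convex body $K$ of positive curvature. We also call $K$ a solution. For $X\in\partial K$ with outer normal $\theta$, put $\rho=|X|$, $\xi=X/\rho$ and $X^*=\theta/u$. The point $X^*$ lies on the boundary of the polar body $K^*$. The map $\theta\mapsto\xi$ has Jacobian $u\rho^{-n}\det(\nabla^2u+uI)$, so \eqref{eq:main} is the identity
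\begin{equation}\label{eq:measure}
 u^p\dd\theta=\rho^q\dd\xi
\end{equation}
between measures on $\partial K$. Let $\mu$ be this measure divided by its mass. By \eqref{eq:measure}, $K^*$ is a solution for $(-q,-p)$. Thus polarity replaces $(\alpha,\beta)$ by $(-\beta,-\alpha)$.

For a matrix $L$ put $\phi_L=\langle LX,X^*\rangle$. The first identity below is a form of the obstruction of Chou and Wang \cite{CW06}, which was extended to the dual problem in \cite{DLL21}.

\begin{lemma}\label{lem:moment}
Every solution satisfies
\begin{equation}\label{eq:moment}
 \frac\alpha p\int\Bigl(\theta\otimes\theta-\frac In\Bigr)\dd\mu
 =\frac\beta q\int\Bigl(\xi\otimes\xi-\frac In\Bigr)\dd\mu.
\end{equation}
If $L$ is skew-symmetric, then also
\begin{equation}\label{eq:moment2}
 \int(\alpha\,\theta\otimes\theta-\beta\,\xi\otimes\xi)\,\phi_L\dd\mu=0,\qquad
 \int u^{-2}\phi_L\dd\mu=0.
\end{equation}
\end{lemma}

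\begin{proof}
Let $\tr L=0$, and let $u_t,\rho_t$ be the support and radial functions of $e^{tL}K$. At $t=0$ we have $\partial_t\log u_t(\theta)=\partial_t\log\rho_t(\xi)=\phi_L$. Up to constant factors, $\int u_t^p\dd\theta$ and $\int\rho_t^q\dd\xi$ equal $\int_{K^*}|e^{-tL^T}y|^{-\alpha}\dd y$ and $\int_K|e^{tL}x|^\beta\dd x$. Taking logarithmic derivatives gives
\[
 p\int\phi_L\dd\mu=\alpha\int\langle L\theta,\theta\rangle\dd\mu,\qquad
 q\int\phi_L\dd\mu=\beta\int\langle L\xi,\xi\rangle\dd\mu,
\]
and \eqref{eq:moment} follows. If $L$ is skew-symmetric, then $e^{tL}K$ is a solution, and $\int u_t^p\dd\theta$ and $\int u_t^{p-2}\dd\theta$ do not depend on $t$. Differentiating \eqref{eq:moment} and the last integral gives \eqref{eq:moment2}.
\end{proof}

\subsection{The affine normalization}\label{sec:2.2}
Let $A$ be the unique positive definite matrix for which $\tilde K=A^{-1}K$ satisfies
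\begin{equation}\label{eq:inertia}
 \int_{\tilde K^*}y\otimes y\dd y=\int_By\otimes y\dd y.
\end{equation}
By uniqueness, $A$ commutes with every orthogonal symmetry of $K$. We parametrize $\partial K$ by the normal $z$ of $\tilde K$ at $\tilde X=A^{-1}X$. Write $\tilde u$ for the support function of $\tilde K$, $Q=\nabla^2\tilde u+\tilde uI$, $\tilde X^*=z/\tilde u=AX^*$, and $\dd\mu=\psi\dd z$. The cone-volume measures of $K$ and $K^*$ are proportional to $\rho^n\dd\xi$ and $u^{-n}\dd\theta$. Their normalizations $\nu,\nu^*$ to mass one are invariant under linear maps, and \eqref{eq:measure} becomes
\begin{equation}\label{eq:normalized}
 (\det A)^2\,|A\tilde X|^\beta\,\tilde u\det Q=|A^{-1}\tilde X^*|^{-\alpha}\,\tilde u^{-n}.
\end{equation}
Both sides are constant multiples of $\psi$. When working with sequences, we usually omit the index.

\begin{lemma}\label{lem:compact}
Along any sequence of solutions with $(\alpha,\beta)\to0$, we have $\tilde u\to1$ in $C^1$ and $\psi\to1$ in $L^k$ for every $k<\infty$. If $\alpha,\beta\ge0$, then also, uniformly on $\sphere$,
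\begin{equation}\label{eq:psi}
 1-o(1)\le\psi\le(1+o(1))\det Q.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar\rho=\max\rho$. A section of $K$ orthogonal to a longest radius has area at most $n|K|/\bar\rho$, because $K$ contains a double cone over it of total height at least $\bar\rho$. Therefore
\[
 \nu(\rho\le t\bar\rho)\le|K\cap t\bar\rho B|/|K|\le2nt;
\]
the same volume estimate is used in \cite[Section~3]{LL26}. It follows that $(\rho/\bar\rho)^\beta\to1$ in every $L^k(\nu)$. The same argument applies to $K^*$, and so
\begin{equation}\label{eq:densities}
 \mu=(1+o(1))\Bigl(\frac{|X|}{\max|X|}\Bigr)^{\beta}\nu
 =(1+o(1))\Bigl(\frac{|X^*|}{\max|X^*|}\Bigr)^{-\alpha}\nu^*,
\end{equation}
where both densities tend to $1$ in every $L^k$. In particular $\nu-\nu^*\to0$ in total variation.

The surface area measure of $K^*$ has barycenter zero, that is, $\int X\dd\nu^*=0$. Hence the centroid $c=\frac n{n+1}\int X\dd\nu$ of $K$ lies in $o(1)(K-K)$. The classical inclusion $c-K\subset n(K-c)$ gives $c+\frac1{n+1}(K-K)\subset K$, so eventually $\frac1{n+2}(K-K)\subset K\subset K-K$. By John's theorem and \eqref{eq:inertia}, $C^{-1}B\subset\tilde K\subset CB$.

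Any subsequential limit of $\tilde K$, with support function $h$, has centroid zero and surface area measure proportional to $h^{-n-1}\dd z$. Such a body is an ellipsoid \cite[Section~10.5]{Sch14}, and by \eqref{eq:inertia} it is $B$. Convexity upgrades the convergence of $\tilde u$ to $C^1$. Finally, $\nu=(1+o(1))\det Q\dd z$ and $\nu^*=(1+o(1))\dd z$, so the claims about $\psi$ follow from \eqref{eq:densities}.
\end{proof}

\subsection{The equation for invariant solutions}\label{sec:2.3}
Let $1\le r\le n-1$ and $s=n-r$. An $O(r)\times O(s)$-invariant function depends only on the angle $\vartheta\in[0,\pi/2]$ between $\theta$ and $\R^r$. Put
\[
 \eta=\vartheta+\arctan(u'/u),\qquad w(\vartheta)=\cos^{r-1}\vartheta\,\sin^{s-1}\vartheta.
\]
Here $\eta$ is the corresponding angle of $\xi$, and \eqref{eq:measure} reads
\begin{equation}\label{eq:angle}
 \rho^q\,w(\eta)\,\eta'=u^p\,w(\vartheta).
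\end{equation}
For a solution, $\eta$ is an increasing diffeomorphism of $[0,\pi/2]$. Define
\[
 x=\log\tan\eta,\qquad y=\log\tan\vartheta,\qquad \ell=x+y,\qquad \chi=x-y.
\]
We regard $\chi$ as a function of $\ell\in\R$ and put $v=\dd\chi/\dd\ell$. Since
\begin{equation}\label{eq:v}
 \frac{1+v}{1-v}=\frac{\dd x}{\dd y}=\frac{\sin2\vartheta}{\sin2\eta}\,\frac{\dd\eta}{\dd\vartheta},
\end{equation}
we have $|v|<1$ and $v(\pm\infty)=0$. Let $\sigma(t)=e^t/(1+e^t)$ and
\[
 f_+=\beta(1+v)\bigl(\sigma(\ell+\chi)-\sigma(\ell)\bigr),\qquad
 f_-=\alpha(1-v)\bigl(\sigma(\ell)-\sigma(\ell-\chi)\bigr).
\]

\begin{lemma}\label{lem:ode}
For an invariant solution,
\begin{equation}\label{eq:ode}
 \frac{2v'}{1-v^2}+(s-n\sigma(\ell))\,v+\frac{f_+-f_-}2=0.
\end{equation}
Conversely, every $\chi\in C^2(\R)$ that solves \eqref{eq:ode}, with $|v|<1$ and $v$ exponentially decaying, comes from exactly one invariant solution.
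\end{lemma}

\begin{proof}
We have
\begin{align*}
 \dd\log\rho&=\tan(\eta-\vartheta)\dd\eta=(\sigma(2x)-\sigma(\ell))\dd x,\\
 \dd\log u&=\tan(\eta-\vartheta)\dd\vartheta=(\sigma(\ell)-\sigma(2y))\dd y.
\end{align*}
So $U=\rho^q\cos^r\eta\sin^s\eta$ and $V=u^p\cos^r\vartheta\sin^s\vartheta$ satisfy, as functions of $\ell$,
\begin{equation}\label{eq:UV}
 (\log U)'=\frac{(1+v)(s-n\sigma(\ell))+f_+}2,\qquad
 (\log V)'=\frac{(1-v)(s-n\sigma(\ell))+f_-}2.
\end{equation}
Equation \eqref{eq:angle} says $U(1+v)=V(1-v)$, and its logarithmic derivative is \eqref{eq:ode}.

Conversely, $\chi$ has finite limits at $\pm\infty$. By \eqref{eq:v}, it defines a $C^1$ diffeomorphism $\vartheta\mapsto\eta$ of $[0,\pi/2]$. The function $u=c\exp\int\tan(\eta-\vartheta)\dd\vartheta$ is $C^2$ with $u'=0$ at both ends, and hence is $C^2$ on $\sphere$. By \eqref{eq:ode}, the two sides of \eqref{eq:angle} have constant ratio. Since $p\ne q$, exactly one $c$ makes this ratio $1$.
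\end{proof}

Equation \eqref{eq:ode} has two symmetries, which express polarity and the exchange of the two blocks:
\begin{align}
 \chi(\ell)&\mapsto\chi(-\ell), & (r,s,\alpha,\beta)&\mapsto(s,r,-\beta,-\alpha),\label{eq:sym1}\\
 \chi(\ell)&\mapsto-\chi(-\ell), & (r,s,\alpha,\beta)&\mapsto(s,r,\alpha,\beta).\label{eq:sym2}
\end{align}

\begin{lemma}\label{lem:splitting}
If a nonconstant solution is invariant under $O(E)\times O(E^\perp)$, then it determines the unordered pair $\{E,E^\perp\}$.
\end{lemma}

\begin{proof}
The group acts irreducibly on the complement $E\otimes E^\perp$ of $\mathfrak{so}(E)\oplus\mathfrak{so}(E^\perp)$ in $\mathfrak{so}(n)$. The Lie algebra of symmetries of the solution is invariant under this action and is not $\mathfrak{so}(n)$, so it equals $\mathfrak{so}(E)\oplus\mathfrak{so}(E^\perp)$. As $n\ge3$, its only proper nonzero invariant subspaces are $E$ and $E^\perp$.
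\end{proof}

Invariant solutions have reflection symmetries, so for them congruence under $SO(n)$ and under $O(n)$ coincide.

\section{Symmetry}\label{sec:3}

\begin{theorem}\label{thm:symmetry}
If $(\alpha,\beta)\ne0$ is sufficiently small, then every solution is, after a rotation, $O(r)\times O(n-r)$-invariant for some $1\le r\le n-1$.
\end{theorem}

Take a sequence of solutions with $0\ne(\alpha,\beta)\to0$. It suffices to prove the conclusion along a subsequence. After rotating, $A=\diag(a_1,\dots,a_n)$ with $a_1\le\dots\le a_n$. We may assume that $(\alpha,\beta)/|(\alpha,\beta)|\to(\hat\alpha,\hat\beta)$, and that $a_n/a_1$ is either bounded or tends to infinity. Replacing $z$ by a standard Gaussian vector gives, for $\lambda_k\ge0$ not all zero,
\begin{equation}\label{eq:gauss}
 \int\frac{\lambda_iz_i^2}{\sum_k\lambda_kz_k^2}\dd z
 =\frac12\int_0^\infty\frac{\lambda_i}{1+t\lambda_i}\prod_k(1+t\lambda_k)^{-1/2}\dd t.
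\end{equation}

\subsection{Bounded eccentricity}\label{sec:3.1}
Suppose that $a_n/a_1$ is bounded. Integrating \eqref{eq:normalized} shows that $\det A\to1$. We absorb a scalar factor into $\tilde K$, so that $\det A=1$, and write $\lambda_i=a_i^2$. By \eqref{eq:normalized}, $\det Q\to1$ uniformly. Since the limit body is strictly convex, Caffarelli's interior $C^{1,\gamma}$ and $C^{2,\gamma}$ estimates \cite{Caf91,Caf90} apply in turn with uniform constants. Together with Schauder estimates, they give $\tilde u\to1$ in $C^3$.

Consider the following system for $\tilde u\in C^{2,1/2}$ and a traceless symmetric matrix $S$:
\begin{gather*}
 \log(\tilde u^{n+1}\det Q)+\alpha\log|A^{-1}\tilde X^*|+\beta\log|A\tilde X|=\langle Sz,z\rangle,\\
 \int\tilde u^{-n-2}\Bigl(z\otimes z-\frac In\Bigr)\dd z=0.
\end{gather*}
Our solutions satisfy it with $S=0$. For $\alpha=\beta=0$, its linearization at $(1,0)$ is
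\[
 (\varphi,S)\mapsto\Bigl(\Delta\varphi+2n\varphi-\langle Sz,z\rangle,\ -(n+2)\int\varphi\Bigl(z\otimes z-\frac In\Bigr)\dd z\Bigr).
\]
This is an isomorphism, because the kernel of $\Delta+2n$ consists of the harmonics $\langle Sz,z\rangle$. Hence, for $\lambda$ in a compact subset of $\{\lambda_i>0,\ \prod\lambda_i=1\}$ and small $(\alpha,\beta)$, the system has a unique solution near $(1,0)$, and it is smooth in the parameters. By uniqueness, $\tilde u$ is invariant under all orthogonal maps that commute with $A$, the matrix $S$ is diagonal, and permuting the $\lambda_i$ permutes the $S_{ii}$. So it is enough to show that, eventually, $A$ has at most two distinct eigenvalues.

Since $S=0$ when $\alpha=\beta=0$, the functions $G_i=S_{ii}/|(\alpha,\beta)|$ are smooth in $\lambda$ and in the polar coordinates of $(\alpha,\beta)$. At radius zero and direction $(\hat\alpha,\hat\beta)$ they equal, up to a dimensional factor,
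\[
 \int(nz_i^2-1)\bigl(\hat\alpha\log|A^{-1}z|+\hat\beta\log|Az|\bigr)\dd z.
\]
Integration by parts gives $\int(nz_i^2-1)\log|Az|\dd z=\int\lambda_iz_i^2|Az|^{-2}\dd z-\frac1n$. By \eqref{eq:gauss}, the displayed integral is therefore $F_\lambda(\lambda_i)$, where
\[
 F_\lambda(x)=\frac12\int_0^\infty\frac{\hat\alpha+\hat\beta x\,t^{n/2-1}}{t+x}\,\Pi(t)\dd t-\frac{\hat\alpha+\hat\beta}n,
 \qquad \Pi(t)=\prod_k(t+\lambda_k)^{-1/2}.
\]

Suppose that along a subsequence three eigenvalues are distinct, and relabel them $\lambda_1,\lambda_2,\lambda_3$. By permutation symmetry, the divided differences
\[
 G_{1k}=\frac{G_1-G_k}{\lambda_1-\lambda_k},\qquad G_{123}=\frac{G_{12}-G_{13}}{\lambda_2-\lambda_3}
\]
extend smoothly across the zeros of their denominators. Along our subsequence $G_1=G_{12}=G_{123}=0$. For a limit point $\lambda$, it follows that $F_\lambda$ has three positive zeros counted with multiplicity. Then
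\[
 F_\lambda'(x)=\frac12\int_0^\infty\frac{\hat\beta t^{n/2}-\hat\alpha}{(t+x)^2}\,\Pi(t)\dd t
\]
has two zeros $x_1\le x_2$ counted with multiplicity. The density $(\hat\beta t^{n/2}-\hat\alpha)(t+x_1)^{-2}\Pi(t)$ thus has integral zero, and so changes sign at exactly one point $t_0$. It is also orthogonal to a strictly monotone function $\zeta$, namely $(t+x_1)^2/(t+x_2)^2$ if $x_1<x_2$ and $1/(t+x_1)$ if $x_1=x_2$. But its product with $\zeta-\zeta(t_0)$ has one sign. This contradiction proves Theorem~\ref{thm:symmetry} in the bounded case.

\subsection{Unbounded eccentricity}\label{sec:3.2}
Suppose that $a_n/a_1\to\infty$. From now on we use only that $A$ commutes with the orthogonal symmetries of $K$ and that $A^{-1}K\to B$. Both properties, and with them the conclusions of Lemma~\ref{lem:compact}, persist under $(K,A)\mapsto(K^*,A^{-1})$.

Along a subsequence, $a_1A^{-1}\to A_-$ and $A/a_n\to A_+$. These are diagonal matrices of norm one with $A_-A_+=0$. For almost every $z$ we have $\theta\to A_-z/|A_-z|$ and $\xi\to A_+z/|A_+z|$. Let $M_-$ and $M_+$ be the second moment matrices of these two limits. They are diagonal, have trace one, and have the same ranges as $A_-$ and $A_+$. By \eqref{eq:moment} and Lemma~\ref{lem:compact},
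\[
 \hat\alpha M_-+\hat\beta M_+=\frac{\hat\alpha+\hat\beta}n\,I.
\]
The left side is nonzero, so $\hat\alpha+\hat\beta\ne0$ and the two ranges are complementary. Call them $\R^r$ and $\R^s$, and write $z=(z',z'')$. Then $\hat\alpha:\hat\beta=r:s$, and $M_\pm$ are scalar on their ranges. By \eqref{eq:gauss}, so are $A_\pm$. Consequently
\begin{equation}\label{eq:limits}
 \theta\to\frac{z'}{|z'|},\qquad \xi\to\frac{z''}{|z''|},\qquad \frac{a_1}u=|a_1A^{-1}\tilde X^*|\to|z'|
\end{equation}
boundedly and almost everywhere. Passing to polar bodies if necessary, we assume in this subsection that $\alpha,\beta>0$.

Let $L$ be skew-symmetric. The bodies $A^{-1}e^{tL}K$ all solve \eqref{eq:normalized}. Differentiating in $t$, and using that the cofactor matrix of $Q$ is divergence free, we find that $\phi=\phi_L$ satisfies
\begin{equation}\label{eq:linear}
 \operatorname{div}(H\nabla\phi)+(q-p)\,\psi\phi=0,\qquad H=\psi\,\tilde u\,Q^{-1}.
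\end{equation}
This is an eigenvalue equation for a weighted form of the Hilbert--Brunn--Minkowski operator studied in \cite{KM22}. We have no uniform ellipticity, and the next lemma does without it. Its first step is an elementary relative of the Sobolev inequalities of Tian and Wang \cite{TW08}.

\begin{lemma}\label{lem:spectral}
Suppose that, along the sequence, smooth functions $\phi$ solve \eqref{eq:linear} with $\int\phi^2\psi\dd z=1$. Then a subsequence converges in $L^2$ to a nonzero spherical harmonic of degree two.
\end{lemma}

\begin{proof}
Put $d=n-1$ and $\mathcal E=\phi^2+\langle Q^{-1}\nabla\phi,\nabla\phi\rangle$. By \eqref{eq:linear}, $\int\langle H\nabla\phi,\nabla\phi\rangle=q-p$, so \eqref{eq:psi} gives $\int\mathcal E\le C$.

Cover the sphere by the radial projections of the faces of $[-1,1]^n$. On a face, with coordinates $y\in[-1,1]^d$, the one-homogeneous extension of $\tilde u$ is a convex function $\varphi$ with bounded gradient, and $D^2\varphi$ is $\sqrt{1+|y|^2}$ times the pullback of $Q$. Hence $|\partial_i\phi|^2\le C\varphi_{ii}\mathcal E$, while $\int\varphi_{ii}\dd y_i\le C$ on each coordinate segment. By the Cauchy--Schwarz inequality,
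\[
 \sup_{y_i}\phi^2\le C\int\mathcal E\dd y_i,\qquad \int|\partial_i\phi|\dd y\le C.
\]
Multiplying the first estimates over $i$ and applying the Loomis--Whitney inequality, we get $\int|\phi|^{2d/(d-1)}\le C$. The second estimates give compactness in $L^1$. So a subsequence converges to some $\phi_\infty$ in $L^k$ for some $k>2$, and $\int\phi_\infty^2=1$ by Lemma~\ref{lem:compact}.

The integrals $\int\tr Q$ and $\int\tr(Q^{-1})\det Q$ are fixed multiples of quermassintegrals of $\tilde K$, so both tend to $d$. By \eqref{eq:psi}, the nonnegative matrix $H+H^{-1}-2I$ therefore tends to zero in $L^1$. For every smooth $\zeta$,
\[
 \Bigl|\int\langle(H-I)\nabla\phi,\nabla\zeta\rangle\Bigr|^2
 \le\int\langle H\nabla\phi,\nabla\phi\rangle\int\langle(H+H^{-1}-2I)\nabla\zeta,\nabla\zeta\rangle\to0.
\]
Testing \eqref{eq:linear} with $\zeta$ now gives $\int\phi_\infty(\Delta\zeta+2n\zeta)=0$.
\end{proof}

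\begin{lemma}\label{lem:connected}
Eventually $K$ is invariant under $SO(r)\times SO(s)$.
\end{lemma}

\begin{proof}
Eventually $a_r<a_{r+1}$, so the symmetry group of $K$ lies in $O(r)\times O(s)$. Its Lie algebra is the kernel of $L\mapsto\phi_L$ on $\mathfrak{so}(n)$. If the lemma fails, the image of this map has dimension greater than $rs$ along a subsequence. We can then choose $\phi=\phi_L$ with $\int\phi^2\psi\dd z=1$ and $\int\phi\,z_iz_k\dd z=0$ for all $i\le r<k$. By Lemma~\ref{lem:spectral}, we may assume that $\phi$ tends to a nonzero harmonic
\[
 \phi_\infty=\langle S'z',z'\rangle+\langle S''z'',z''\rangle.
\]
We pass to the limit in \eqref{eq:moment2}, using \eqref{eq:limits} and $\hat\alpha\hat\beta\ne0$, and obtain
\[
 \int\phi_\infty\frac{z'\otimes z'}{|z'|^2}\dd z=0,\qquad
 \int\phi_\infty\frac{z''\otimes z''}{|z''|^2}\dd z=0,\qquad
 \int\phi_\infty|z'|^2\dd z=0.
\]
The variables $z'/|z'|$, $z''/|z''|$ and $|z'|$ are independent. Pairing the first two identities with the traceless parts of $S'$ and $S''$ shows that these parts vanish. Thus $\phi_\infty=c(|z'|^2-r/n)$, and the third identity gives $c=0$, a contradiction.
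\end{proof}

If $r,s\ge2$, the groups $SO(r)\times SO(s)$ and $O(r)\times O(s)$ have the same orbits, and Theorem~\ref{thm:symmetry} follows.

\subsection{The remaining reflection}\label{sec:3.3}
It remains to treat $\min\{r,s\}=1$. The signs of $\alpha,\beta$ are no longer needed, so by polarity we assume $r=1$. Then $\tilde K$ is a body of revolution, and $A$ is a multiple of $\diag(\delta,1,\dots,1)$ with $\delta\to0$. Let $t\in[0,\pi]$ be the angle between $z$ and the axis, $h(t)=\log\tilde u$, and $\tilde\eta=t+\arctan h'$. Equation \eqref{eq:normalized} becomes
\begin{equation}\label{eq:revolution}
 \bigl(\Omega(\tilde\eta)\bigr)'=c\,w_-\,e^{(p-q)h}(1+h'^2)^{-q/2},\qquad \Omega(t)=\int_0^tw_+,
\end{equation}
where
\[
 w_+=(\delta^2\cos^2t+\sin^2t)^{\beta/2}\sin^{n-2}t,\qquad
 w_-=(\cos^2t+\delta^2\sin^2t)^{-\alpha/2}\sin^{n-2}t.
\]
Here $h\to0$ in $C^1$, and integration gives $c\to1$. The function $h_1(t)=h(\pi-t)$, with angle $\tilde\eta_1$, also solves \eqref{eq:revolution}. We must show that $f=h-h_1$ vanishes on $[0,\pi/2]$. Note that $f(\pi/2)=0$.

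Put $F=\Omega(\tilde\eta)-\Omega(\tilde\eta_1)$. By the mean value theorem,
\begin{equation}\label{eq:difference}
 F=\omega f',\qquad F'=-w_-\bigl[(2n+o(1))f+o(1)f'\bigr],
\end{equation}
where $\omega=(1+o(1))w_+(\hat\eta)$ for some $\hat\eta$ between $\tilde\eta$ and $\tilde\eta_1$. On $(0,\pi/2)$, both $\omega$ and $w_-$ tend pointwise to $\sin^{n-2}t$. By \eqref{eq:revolution}, $\Omega(\hat\eta)\ge t^{n-1}/C$, while $\Omega(\hat\eta)\le C\hat\eta^{\,n-1-|\beta|}$ and $w_+(\hat\eta)\ge\hat\eta^{\,n-2+|\beta|}/C$. Hence, eventually,
\[
 \omega\ge t^{n-2+1/4}/C,\qquad w_-\le Ct^{n-2}(\cos t)^{-1/4}.
\]
So the finite quantity $Y(t)=\sup_{0<t'\le t}\bigl(|f(t')|+|F(t')|/t'^{\,n-2}\bigr)$ satisfies
\[
 Y(t)\le|f(0)|+C\int_0^t(t'\cos t')^{-1/4}\,Y(t')\dd t'.
\]
By Gronwall's inequality, $Y\le C|f(0)|$. If $f(0)\ne0$ along a subsequence, divide $f$ and $F$ by $f(0)$. By the Arzel\`a--Ascoli theorem and dominated convergence in \eqref{eq:difference}, we obtain a bounded solution of
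\[
 (\sin^{n-2}t\;f')'+2n\sin^{n-2}t\;f=0,\qquad f(0)=1,\qquad f(\pi/2)=0.
\]
The only bounded solution with $f(0)=1$ is $(n\cos^2t-1)/(n-1)$, which does not vanish at $\pi/2$. So eventually $f(0)=0$, and then $f\equiv0$. This completes the proof of Theorem~\ref{thm:symmetry}. \qed

\section{Monotonicity}\label{sec:4}

Fix $r$ and $s=n-r$. In this section $\eps>0$ is small and $|\alpha|+|\beta|\le\eps$. Unless indicated otherwise, constants depend only on $n$. In particular, they do not depend on $\kappa=\chi(0)$, which measures the eccentricity.

\subsection{The matching function}\label{sec:4.1}
Let $W=\sigma(\ell)^{s/2}\sigma(-\ell)^{r/2}$, so that $W'/W=(s-n\sigma(\ell))/2$. Equation \eqref{eq:ode} is equivalent to
\begin{equation}\label{eq:N}
 (Wv)'=W\cN,\qquad \cN(\ell,\chi,v)=\tfrac12(s-n\sigma(\ell))v^3-\tfrac14(1-v^2)(f_+-f_-).
\end{equation}
Define
\[
 \cT\varphi(\ell)=\frac1{W(\ell)}\int_{-\infty}^\ell W\varphi\quad(\ell<0),\qquad
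 \cT\varphi(\ell)=-\frac1{W(\ell)}\int_\ell^\infty W\varphi\quad(\ell>0).
\]
The kernel of $\cT$ is bounded by $Ce^{-|\ell-\ell'|/2}$. We solve \eqref{eq:N} on the two half-lines, allowing $v$ to jump at $0$, through the system
\begin{equation}\label{eq:fixed}
 v=\cT\cN(\cdot,\chi,v),\qquad \chi(\ell)=\kappa+\int_0^\ell v.
\end{equation}
We have $|\cN|\le C(|v|^3+\eps)$, $|\cN_v|\le C(v^2+\eps)$ and $|\cN_\chi|\le C\eps$. So for a small fixed $v_0\le1/4$, the right side of \eqref{eq:fixed} maps $\{\|v\|_\infty\le v_0\}$ into itself and contracts the norm $\sup e^{-|\ell|/4}|v|$. Thus, for every $\kappa\in\R$, there is a unique solution in this set, and it satisfies $v=O(\eps)$.

To estimate derivatives with respect to the parameters, we use the weights
\[
 b=e^{-|\ell-\chi|/4}+e^{-|\ell+\chi|/4},\qquad \omega=\eps+(1+\eps|\kappa|)\,b.
\]
Since $|\chi'|\le1/4$, we have $|\cT b|\le Cb$, $\int b\le C$ and $|\ell|b\le C(1+|\kappa|)$. Every derivative of $\cN$ or $f_\pm$ in $(\chi,v)$ that involves $\chi$ is $O(\eps b^2)$, and the pure $v$-derivatives of order one and two are $O(\eps)$. It follows that the linearized operator
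\[
 \cK\varphi=\cT\Bigl(\cN_v\varphi+\cN_\chi\int_0^\ell\varphi\Bigr)
\]
satisfies
\begin{equation}\label{eq:K}
 \|\cK\|\le C\eps\quad\text{in each of the norms }\sup|\varphi|/b\text{ and }\sup|\varphi|/\omega.
\end{equation}
For fixed $\kappa$, the second norm is equivalent to the supremum norm, and the exponential decay of $b$ makes \eqref{eq:fixed} a smooth equation in $L^\infty$. By the implicit function theorem, $v\in L^\infty$ is smooth in $(\kappa,\alpha,\beta)$. From $v_\kappa=\cK v_\kappa+\cT\cN_\chi$ we obtain
\begin{equation}\label{eq:kappa}
 v_\kappa=O(\eps b),\qquad \chi_\kappa=1+O(\eps).
\end{equation}

Let $m$ be the probability density on $\R$ proportional to
\[
 W\sqrt{1-v^2}\,\exp\Bigl(\frac14\int_0^\ell(f_++f_-)\Bigr),
\]
and let $\E$ denote its expectation. By this formula and \eqref{eq:kappa},
\begin{equation}\label{eq:m}
\begin{gathered}
 m=\frac{W}{\int W}\,e^{O(\eps(1+|\ell|))},\qquad (\log m)_\kappa=O(\eps),\\
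 m(\ell+t)\le Ce^{-t/4}m(\ell)\quad(\ell\ge-1,\ t\ge0).
\end{gathered}
\end{equation}
We write $\E_0$ for the expectation with density proportional to $W$. Under $\E_0$, the variable $\sigma(\ell)$ has the beta distribution with parameters $(s/2,r/2)$. Define
\[
 P(\kappa)=\frac sn-\E\,\sigma(\ell-\chi),\qquad
 P^*(\kappa)=\frac rn-\E\,\sigma(-\ell-\chi),\qquad R=\frac P{P^*}.
\]
Both symmetries \eqref{eq:sym1} and \eqref{eq:sym2} replace $m(\ell)$ by $m(-\ell)$. The first exchanges $P$ and $P^*$, and the second changes the signs of $\kappa$ and $P$.

\begin{lemma}\label{lem:P}
We have $P(0)=P^*(0)=0$, and for $\kappa\ge0$,
\begin{equation}\label{eq:Pkappa}
 P_\kappa=(1+O(\eps))\,\E\,\sigma'(\ell-\chi),\qquad
 P^*_\kappa=(1+O(\eps))\,\E\,\sigma'(\ell+\chi).
\end{equation}
Hence $R$ is positive and smooth in $(\kappa,\alpha,\beta)$ for $\kappa\ge0$. As $\kappa\to\infty$, we have $P\to s/n$ and $P^*\to r/n$, uniformly in $(\alpha,\beta)$.
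\end{lemma}

\begin{proof}
If $\kappa=0$, then $\chi\equiv0$ and $\E=\E_0$, which gives the first claim. With $\sigma$ and $\sigma'$ evaluated at $\ell-\chi$,
\begin{equation}\label{eq:Pk}
 P_\kappa=\E\bigl[\sigma'\chi_\kappa-\sigma\,(\log m)_\kappa\bigr].
\end{equation}
Let $\ell_+=(1+O(\eps))\kappa$ be the zero of $\ell-\chi$. For $\ell\le\ell_+$ we have $\sigma\le2\sigma'$. By \eqref{eq:m}, the mass of $(\ell_+,\infty)$ is at most $C$ times the mass of $(\ell_+-1,\ell_+)$, where $\sigma'\ge1/C$. So $\E\sigma\le C\,\E\sigma'$, and the formula for $P_\kappa$ follows. The formula for $P^*_\kappa$ follows by \eqref{eq:sym1}. The limits follow from $\chi\ge\kappa-|\ell|/4$ and dominated convergence.
\end{proof}

\begin{proposition}\label{prop:match}
The map $u\mapsto\chi(0)$ is a bijection from the $O(r)\times O(s)$-invariant solutions onto the set of $\kappa\in\R$ with
\begin{equation}\label{eq:match}
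 \frac\alpha pP(\kappa)+\frac\beta qP^*(\kappa)=0.
\end{equation}
The value $\kappa=0$ corresponds to $u\equiv1$. If $\alpha=\beta$, the left side of \eqref{eq:match} is $O(\kappa^2)$ as $\kappa\to0$.
\end{proposition}

\begin{proof}
Take an invariant solution, and define $\ell_0$ by $\sigma(\ell_0)=s/n$. By \eqref{eq:ode},
\[
 |2(\operatorname{artanh}v)'+(s-n\sigma(\ell))v|\le\eps.
\]
On $(-\infty,\ell_0-1]$, the function $|v|$ therefore decreases wherever it exceeds $C\eps$. Since $v(-\infty)=0$, we get $|v|\le C\eps$ there. On $[\ell_0-1,\ell_0]$, the function $|\operatorname{artanh}v|$ grows at rate at most $\eps$. The same argument applies from $+\infty$. So $v=O(\eps)$, and $v$ is the solution of \eqref{eq:fixed} with $\kappa=\chi(0)$.

Conversely, the solution of \eqref{eq:fixed} satisfies $v=\cT(O(\eps^2)v+O_\kappa(e^{-|\ell|/2}))$, so $v=O_\kappa(e^{-|\ell|/4})$. By Lemma~\ref{lem:ode}, it comes from a solution of \eqref{eq:main} if and only if $v(0-)=v(0+)$.

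On each half-line, $U=m/(1+v)$ and $V=m/(1-v)$ satisfy \eqref{eq:UV}. Hence $Z=U/q+V/p$ satisfies
\[
 Z'=\frac m2\Bigl[\frac\alpha p\Bigl(\frac sn-\sigma(\ell-\chi)\Bigr)+\frac\beta q\Bigl(\frac rn-\sigma(-\ell-\chi)\Bigr)\Bigr],\qquad Z(\pm\infty)=0.
\]
So the left side of \eqref{eq:match} equals $2(Z(0-)-Z(0+))$. Up to a common positive factor, $Z(0\pm)$ is the value at $v=v(0\pm)$ of
\[
 \frac1q\sqrt{\frac{1-v}{1+v}}+\frac1p\sqrt{\frac{1+v}{1-v}},
\]
which is strictly decreasing in $v$. This proves the bijection. Finally, if $\alpha=\beta$ and $\kappa=0$, then $\cN_\chi=-\frac14(\beta-\alpha)\sigma'(\ell)=0$. Thus $v_\kappa=0$, and the jump of $Z$ is $O(\kappa^2)$.
\end{proof}

The rest of this section proves the following.

\begin{theorem}\label{thm:monotone}
Let $\eps$ be sufficiently small. Then $R$ is strictly monotone on $[0,\infty)$, unless $r=s$ and $\alpha+\beta=0$, in which case $R\equiv1$.
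\end{theorem}

\subsection{Unequal blocks}\label{sec:4.2}
By \eqref{eq:sym1} we may assume $r<s$. We show that $R_\kappa>0$. If this fails, then $R_\kappa\le0$ along a sequence with $\eps\to0$, in which $\kappa\ge0$ either converges or tends to infinity.

For $\alpha=\beta=0$ we have $\chi\equiv\kappa$. Then $\varrho=P_\kappa/P_\kappa^*$ is the mean of $W(\ell)/W(-\ell)=e^{(s-r)\ell/2}$ for the density proportional to $\sigma'(\ell-\kappa)W(-\ell)$. Its derivative $\varrho'$ is the covariance of $e^{(s-r)\ell/2}$ and $\tanh\frac{\ell-\kappa}2$. Both functions are strictly increasing, so $\varrho'>0$. Hence $R_\kappa=(\varrho-R)P^*_\kappa/P^*>0$ for $\kappa>0$, and $R_\kappa(0)=\varrho'(0)/2>0$. By continuity, this excludes convergent $\kappa$.

Now let $\kappa\to\infty$. Since $R\to s/r$, it suffices to show that $\liminf P_\kappa/P^*_\kappa>s/r$. We use \eqref{eq:m} and \eqref{eq:Pkappa}. The function $e^\kappa\sigma'(\ell-\chi)$ tends pointwise to $e^\ell$ and is at most $e^{\ell+C\eps|\ell|}$. If $r\ge3$, dominated convergence gives $e^\kappa P_\kappa\to\E_0e^\ell=s/(r-2)$. If $r\le2$, Fatou's lemma gives $e^\kappa P_\kappa\to\infty$. Likewise $e^\kappa P^*_\kappa\to r/(s-2)$ if $s\ge3$. For $s\ge3$ the ratio therefore tends to $\frac sr\cdot\frac{s-2}{r-2}$ or to $\infty$, as required. In the remaining case $(r,s)=(1,2)$,
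\[
 P_\kappa\ge\frac1C\int_{\ell_+-1}^{\ell_+}m\ge e^{-(1/2+o(1))\kappa},\qquad
 P^*_\kappa\le C\,\E\,e^{-3(\ell+\chi)/4}\le Ce^{-3\kappa/4},
\]
so the ratio again tends to $\infty$.

\subsection{Equal blocks}\label{sec:4.3}
Let $r=s=n/2\ge2$. Now $R\equiv1$ for $\alpha=\beta=0$, and we need the next order. Write $\alpha=a-d$ and $\beta=a+d$, and let a subscript $a$ denote differentiation with $d$ and $\kappa$ fixed. By \eqref{eq:sym1}, $P^*(\kappa;a,d)=P(\kappa;-a,d)$. Integration from $-a$ to $a$ shows that Theorem~\ref{thm:monotone} follows from
\begin{equation}\label{eq:mixed}
 (\log P)_{a\kappa}>0\qquad\text{for all }\kappa>0\text{ and all small }\eps.
\end{equation}
The next two lemmas together prove \eqref{eq:mixed}.

\begin{lemma}\label{lem:bounded}
For each $\kappa_0$, inequality \eqref{eq:mixed} holds on $0<\kappa\le\kappa_0$ if $\eps$ is small in terms of $\kappa_0$.
\end{lemma}

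\begin{proof}
Put $Y=\tanh\frac\ell2$, $T=\sinh^2\frac\chi2/\cosh^2\frac\ell2$ and $h(T)=T/(1+T)$. Then
\[
 \sigma(\ell+\chi)+\sigma(\ell-\chi)-1=Y(1-h),\qquad
 \sigma(\ell+\chi)-\sigma(\ell-\chi)=h\coth\tfrac\chi2.
\]
In particular $P-P^*=-\E[Y(1-h)]$. We first compute at $a=d=0$, where $\chi\equiv\kappa>0$. Let $c=\coth\frac\kappa2$ and $S=\sinh^2\frac\kappa2$. Then $2P=c\,\E_0h$ and $P^*_a=-P_a$.

With $\gamma=n/4$, define $\bar\varphi(T)=\gamma\int_0^1t^{\gamma-1}\varphi(tT)\dd t$ and $g=\bar h$. Since $W$ is proportional to $T^\gamma$ and $\partial_\ell T=-YT$, we have
\begin{equation}\label{eq:parts}
 \cT(Y\varphi(T))=-\frac{\bar\varphi(T)}\gamma,\qquad
 \E_0[Y\varphi(T)F]=\frac1\gamma\,\E_0[\bar\varphi(T)\,\partial_\ell F]
\end{equation}
for bounded $\varphi$ and Lipschitz $F$. Now $\cN_a=\frac14Yh$, so $\partial_\ell\chi_a=-g/n$. Moreover $(\log m)_a=\frac c4\int_0^\ell h$; the normalizing constant does not contribute, because this function is odd. Finally $\partial_\chi h=c\,h(1-h)$, and $\overline{h(1-h)}=Tg'=\gamma(h-g)$. By \eqref{eq:parts},
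\begin{align*}
 2P_a&=-\E_0[Y(1-h)(\log m)_a]+c\,\E_0[Yh(1-h)\chi_a]\\
 &=-\frac cn\,\E_0[(1-g)h+(h-g)g]=-\frac cn\,\E_0[h-g^2].
\end{align*}
Therefore
\[
 (\log P)_a=\frac{\Xi(S)-1}n,\qquad \Xi(S)=\frac{\E_0g^2}{\E_0h}.
\]

We claim that $\Xi'>0$ on $[0,\infty)$. At $S=0$ this holds because $\E_0g^2$ and $\E_0h$ vanish to orders exactly two and one. Let $S>0$. The function
\[
 \frac{(g^2)'}{h'}=2g(T)\,\gamma\int_0^1t^\gamma\Bigl(\frac{1+T}{1+tT}\Bigr)^2\dd t
\]
is strictly increasing in $T$, and hence so is $g^2/h$. Under $\E_0$, the variable $T$ has density proportional to $T^{\gamma-1}(S-T)^{-1/2}$ on $(0,S)$, and $T$ times this density is increasing. Chebyshev's integral inequality for the measure $h'\dd T$ gives
\[
 \frac{\E_0[T(g^2)']}{\E_0[Th']}\ge\frac{\int_0^S(g^2)'\dd T}{\int_0^Sh'\dd T}=\frac{g(S)^2}{h(S)}>\Xi(S).
\]
Since $S\,\Xi'\,\E_0h=\E_0[T(g^2)']-\Xi\,\E_0[Th']$, the claim follows.

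For all small $(a,d)$, the function $P/\kappa$ is smooth and positive, and it is even in $\kappa$ by \eqref{eq:sym2}. So $\kappa^{-1}(\log P)_{a\kappa}$ is continuous in $(\kappa,a,d)$ up to $\kappa=0$. At $a=d=0$ it equals $\Xi'(S)\sinh\kappa/(2n\kappa)>0$, and the lemma follows by compactness.
\end{proof}

\begin{lemma}\label{lem:large}
Inequality \eqref{eq:mixed} holds eventually along every sequence with $\eps\to0$ and $\kappa\to\infty$.
\end{lemma}

\begin{proof}
No relation between $\eps$ and $\kappa$ is assumed. Write $o_*$ for any function that is $o(1+|\ell|)$ uniformly in $\ell$. On $|\ell|\le\kappa/2$ the weight $b$ is exponentially small in $\kappa$, and elsewhere $1+\eps\kappa=o(|\ell|)$. Hence
\begin{equation}\label{eq:omega}
 \omega=o_*,\qquad \int_0^\ell\omega=o_*.
\end{equation}
Let $\mathcal I=\{|\ell|\le\chi(\ell)\}=[\ell_-,\ell_+]$ and $\hat\ell=\int_0^\ell\one_{\mathcal I}$. Then
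\[
 \sigma(\ell+\chi)-\sigma(\ell-\chi)=\one_{\mathcal I}+O(b),\qquad
 \sigma(\ell+\chi)+\sigma(\ell-\chi)-2\sigma(\ell)=\frac4n\frac{W'}W\one_{\mathcal I}+O(b).
\]
Direct integration gives $\cT(\one_{\mathcal I}W'/W)=\one_{\mathcal I}+O(b)$, so $\cT\cN_a=-\one_{\mathcal I}/n+O(\omega)$. Also $\cK\one_{\mathcal I}=O(\omega)$, since $|\hat\ell|\le2\kappa$. From $v_a=\cK v_a+\cT\cN_a$, \eqref{eq:K} and \eqref{eq:omega}, we obtain
\[
 v_a=-\frac{\one_{\mathcal I}}n+O(\omega),\qquad \chi_a=-\frac{\hat\ell}n+o_*.
\]
Differentiating once more gives $v_{a\kappa}=\cK v_{a\kappa}+\cT\varphi$, where
\[
 \varphi=\cN_{a\chi}\chi_\kappa+\cN_{av}v_\kappa+\cN_{\chi\chi}\chi_a\chi_\kappa
 +\cN_{\chi v}(\chi_av_\kappa+v_a\chi_\kappa)+\cN_{vv}v_av_\kappa.
\]
By \eqref{eq:kappa}, $|\varphi|\le C\bigl(b+\eps b^2(1+|\ell|)+\eps b(1+\omega)\bigr)\le C\omega$. So $v_{a\kappa}=O(\omega)$ and $\chi_{a\kappa}=o_*$. The same bounds apply to the total derivatives of $f_\pm$, and give $(f_++f_-)_a=\one_{\mathcal I}+O(\omega)$ and $(f_++f_-)_{a\kappa}=O(\omega)$. The corresponding derivatives of $\log(1-v^2)$ are $O(\omega)$. Since $\E\hat\ell\to\E_0\ell=0$, we conclude that
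\[
 (\log m)_a=\frac{\hat\ell}4+o_*,\qquad (\log m)_{a\kappa}=o_*.
\]

In the rest of the proof, $\sigma$ and its derivatives are evaluated at $\ell-\chi$. Put
\[
 J=\E[(1+|\ell|)\sigma],\qquad J_0=\E\Bigl[\hat\ell\Bigl(\frac{\sigma'}4+\frac{\sigma''}n\Bigr)\Bigr].
\]
Differentiating \eqref{eq:Pk} and using $|\sigma'|,|\sigma''|\le\sigma$, we get $P_{a\kappa}=J_0+o(J)$. Moreover $P_a,P_\kappa=O(J)$, $J\to0$ and $P\to1/2$. Hence $(\log P)_{a\kappa}=2J_0+o(J)$, and it remains to show that $J_0\ge J/C$.

If $n\ge6$, dominated convergence shows that $e^\kappa J$ is bounded and that
\[
 e^\kappa J_0\to\Bigl(\frac14+\frac1n\Bigr)\E_0[\ell\sinh\ell]>0.
\]
If $n=4$, let $J_+=\E[\ell\sigma\one_{[0,\ell_+]}]$. By Fatou's lemma, $e^\kappa J_+\to\infty$. The region $\ell\le1$ contributes $O(e^{-\kappa})=o(J_+)$ to $J$ and to $J_0$. By \eqref{eq:m}, the region $\ell\ge\ell_+$ contributes at most $CJ_+$ to $J$. So $J\le CJ_+$. Finally, $(\sigma'+\sigma'')/4=\sigma(1-\sigma)^2/2$ is positive, and is at least $\sigma/8$ for $\ell\le\ell_+$. Thus $J_0\ge(\frac18-o(1))J_+$.
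\end{proof}

This completes the proof of Theorem~\ref{thm:monotone}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:5}

Let $(\alpha,\beta)\ne0$ be small. By Theorem~\ref{thm:symmetry} and Lemma~\ref{lem:splitting}, each nonconstant solution is invariant for exactly one unordered splitting of $\R^n$. By Proposition~\ref{prop:match} it has $\kappa\ne0$, and by \eqref{eq:sym2} exactly one ordering of the blocks gives $\kappa>0$. Therefore
\[
 N_n(p,q)=\sum_{r=1}^{n-1}\#\{\kappa>0:\ \Phi_r(\kappa)=0\},\qquad
 \Phi_r=\frac\alpha pR+\frac\beta q.
\]

We compute the two endpoint values. By Lemma~\ref{lem:P},
\[
 \Phi_r(\infty)=\frac\alpha p\,\frac sr+\frac\beta q=-\frac nr\,D_r.
\]
The value $\Phi_r(0)$ is smooth in $(\alpha,\beta)$, and it vanishes on the line $\alpha=\beta$ by Proposition~\ref{prop:match}. Since $R(0)=1$ at $\alpha=\beta=0$, its linear part is $(\beta-\alpha)/n$. Hence
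\[
 \Phi_r(0)=(q-p-2n)\Bigl(\frac1n+O(|\alpha|+|\beta|)\Bigr).
\]

By Theorem~\ref{thm:monotone}, $\Phi_r$ is strictly monotone or constant. It can be constant only if $\alpha=0$ or $\alpha+\beta=0$; then $\alpha\ne\beta$, so the constant is nonzero. In all cases, $\Phi_r$ has exactly one positive zero if $\Phi_r(0)\Phi_r(\infty)<0$, and none otherwise. This condition is $(q-p-2n)D_r>0$, and so $N_n(p,q)=M_n(p,q)$.

If $p+q=0$, then $(q-p-2n)D_r=-2(q-n)^2/q<0$. Otherwise
\[
 (q-p-2n)D_r=\frac{2(p+q)^2}{-pq^2}\,(\tau-r)\Bigl(\frac q2-\tau\Bigr).
\]
This is positive exactly when $\tau$ lies strictly between $r$ and $q/2$, which gives the explicit formula. \qed

\section{Proof of Theorem~\ref{thm:global}}\label{sec:6}

Now $p<0<q$ are arbitrary. We use the nodal method of Rabinowitz \cite{Rab71}, and begin with the a priori estimate that it requires. Fix $r$ and $s=n-r$.

\begin{lemma}\label{lem:blowup}
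Consider a sequence of $O(r)\times O(s)$-invariant solutions whose exponents converge in the open quadrant $p<0<q$. If $\delta=u(0)/u(\pi/2)\to0$, then $D_r\to0$, and eventually $u'>0$ on $(0,\pi/2)$.
\end{lemma}

\begin{proof}
Normalize by $A=\diag(u(0)I_r,u(\pi/2)I_s)$. Then $\tilde K$ contains the unit balls of $\R^r$ and $\R^s$ and lies in their product, so $2^{-1/2}B\subset\tilde K\subset2^{1/2}B$. The angles $\tilde\eta,\tilde\vartheta$ of $\tilde K$ therefore satisfy
\[
 |\tilde\eta-\tilde\vartheta|\le\pi/3,\qquad \tan\tilde\eta=\delta\tan\eta,\qquad \tan\vartheta=\delta\tan\tilde\vartheta.
\]
By \eqref{eq:normalized}, $\mu$ is comparable, with uniform constants, to each of the probability measures
\[
 \mu_+\propto(\delta+\sin\tilde\eta)^\beta w(\tilde\eta)\dd\tilde\eta,\qquad
 \mu_-\propto(\delta+\cos\tilde\vartheta)^{-\alpha}w(\tilde\vartheta)\dd\tilde\vartheta.
\]
The measure $\mu_+$ concentrates at $0$ if $\lim\beta\le-s$, and otherwise its density converges in $L^1$ to a positive one. Similarly, $\mu_-$ concentrates at $\pi/2$ if $\lim\alpha\ge r$, and otherwise its density converges in $L^1$ to a positive one. In either case the set $\{\tilde\vartheta\ge5\pi/12\}$ has mass bounded below, and $\tilde\eta\ge\pi/12$ on it. Hence $\lim\beta>-s$. In the same way $\lim\alpha<r$. Consequently $\vartheta\to0$ and $\eta\to\pi/2$ in $\mu$-probability. The trace of \eqref{eq:moment} over $\R^s$ is
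\begin{equation}\label{eq:trace}
 \frac\alpha p\Bigl(\int\sin^2\vartheta\dd\mu-\frac sn\Bigr)=\frac\beta q\Bigl(\int\sin^2\eta\dd\mu-\frac sn\Bigr),
\end{equation}
and it yields $D_r=-\frac\alpha p\frac sn-\frac\beta q\frac rn\to0$.

Suppose that, along a subsequence, $u'=0$ at an interior point. There $\tan\tilde\eta=\delta^2\tan\tilde\vartheta$, so $\tan\tilde\eta\le\delta$ or $\cot\tilde\vartheta\le\delta$. In the first case $\tilde\vartheta\le\pi/3+o(1)$, and $\tilde\eta$ is comparable to $\delta^2\tilde\vartheta$. The $\mu$-mass to the left of the point is then comparable to both $\delta^{\beta+2s}\tilde\vartheta^s$ and $\tilde\vartheta^s$. This is impossible, since $\lim\beta+2s>0$. The second case is excluded in the same way by the mass to the right, since $2r-\lim\alpha>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Fix a ray $(p,q)=\lambda(c-1,c)$ with $0<c<1$, so that $\lambda=q-p$. On it $D_r=\lambda^*/\lambda-1$ for a constant $\lambda^*>0$. Thus $(q-p-2n)D_r>0$ means that $\lambda$ lies strictly between $2n$ and $\lambda^*$.

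\emph{A fixed point problem.} Let $\mathcal X$ be the space of $\zeta\in C^1[0,\pi/2]$ that vanish at both ends. For $(\lambda,\zeta)\in\R\times\mathcal X$, let $g$ be the multiple of $\exp(-\lambda\int_0^\vartheta\zeta)(1+\zeta^2)^{-q/2}$ with $\int gw=\int w$. Define $\eta$ and $\mathcal F$ by
\[
 \int_0^\eta w=\int_0^\vartheta gw,\qquad \mathcal F(\lambda,\zeta)=\tan(\eta-\vartheta).
\]
For $\lambda>0$, \eqref{eq:angle} shows that the solutions of $\zeta=\mathcal F(\lambda,\zeta)$ correspond bijectively to the invariant solutions, through $\zeta=u'/u$. Near $0$, write $w=\vartheta^{s-1}w_0$ and $\Gamma(\vartheta)=\int_0^1t^{s-1}(gw_0)(t\vartheta)\dd t$. The derivative of $(\int_0^\vartheta gw)^{1/s}$ is $s^{-1}\Gamma^{1/s-1}gw_0$, which is as regular as $g$, and $\eta\mapsto(\int_0^\eta w)^{1/s}$ is a smooth local diffeomorphism. The same holds at $\pi/2$. So $\mathcal F$ is smooth, and for bounded $\lambda$ it takes $C^j$-bounded sets to $C^{j+1}$-bounded sets, $j=0,1$. In particular it is completely continuous.

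Its linearization at $\zeta=0$ is $\lambda\mathcal L$, where $\mathcal L\zeta=-w^{-1}\int_0^\vartheta Fw$ and $F$ is the primitive of $\zeta$ with $\int Fw=0$. The equation $\zeta=\lambda\mathcal L\zeta$ says that $F$ is an invariant spherical harmonic with eigenvalue $\lambda$. So $\lambda=\lambda_k=2k(2k+n-2)$ for some $k\ge1$, and $F$ is a Jacobi polynomial of degree $k$ in $\cos2\vartheta$. These characteristic values are algebraically simple, because $\mathcal L$ is symmetric in $L^2(w)$. The zeros of $\zeta=F'$ are simple, and $k-1$ of them are interior.

\emph{Nodal classes.} A nonzero fixed point has only simple zeros. Indeed, at an interior double zero, \eqref{eq:angle} gives $(u,u')=(1,0)$, and so $u\equiv1$. A double zero at $0$ gives $g(0)=1$. Then
\[
 |\zeta(\vartheta)|\le C\vartheta\sup_{[0,\vartheta]}|g-1|\le C\vartheta\sup_{[0,\vartheta]}|\zeta|,
\]
so $\zeta$ vanishes near $0$ and hence everywhere. The other endpoint is the same. Let $\Sigma_k^\pm$ be the set of fixed points $(\lambda,\zeta)$ with $k-1$ interior zeros and $\pm\zeta'(0)>0$. It is open and closed among the nonzero fixed points, and its only limit point with $\zeta=0$ is $(\lambda_k,0)$.

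By the Crandall--Rabinowitz theorem \cite{CR71}, the nonzero fixed points near $(\lambda_k,0)$ form two half-arcs, one in each of $\Sigma_k^\pm$. Dancer's theorem \cite[Theorem~2]{Dan74} applies to a completely continuous map at an algebraically simple characteristic value. It states that the two continua extending these half-arcs are both unbounded, or else meet at a point other than $(\lambda_k,0)$. The nodal classes exclude the second alternative. So there are unbounded connected sets $\mathcal C_k^\pm\subset\Sigma_k^\pm$ containing the half-arcs. They lie in $\{\lambda>n\}$, since even solutions with $p>-n$ and $q<n$ are constant \cite{IM23}.

If $\lambda$ and $|\log\delta|$ are bounded, then so is $\rho/u$, hence $\|\zeta\|_{C^0}$, and hence $\|\zeta\|_{C^1}$. By Lemma~\ref{lem:blowup}, applied also with the blocks exchanged, $\mathcal C_k^\pm$ is therefore bounded over bounded sets of $\lambda$ when $k\ge2$. So it covers every $\lambda>\lambda_k$.

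On $\mathcal C_1^+$, both $u$ and $\rho$ are strictly increasing. By \eqref{eq:measure}, $\int\sin^2\vartheta\dd\mu<s/n<\int\sin^2\eta\dd\mu$. For large $\lambda$, both $\alpha/p$ and $\beta/q$ are positive, which contradicts \eqref{eq:trace}. So $\lambda$ is bounded on $\mathcal C_1^+$. By Lemma~\ref{lem:blowup}, $\mathcal C_1^+$ contains a sequence with $\lambda\to\lambda^*$. It thus covers every $\lambda$ strictly between $2n$ and $\lambda^*$.

By Lemma~\ref{lem:splitting}, solutions in different classes $(r,k,\pm)$ can be congruent only through the exchange of blocks. For each $k\ge2$, this identifies the $2(n-1)$ classes at most in pairs. For $k=1$, it sends $(r,1,+)$ to $(n-r,1,-)$, so the classes $(r,1,+)$ are mutually noncongruent. This proves (1).

\emph{The line $q-p=2n$.} Let $r=\lfloor\frac{n-1}2\rfloor<s$, and take the ray through a point with $q-p=2n$ and $0<q<2r$. At this point
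\[
 p+q<0,\qquad D_r=\frac{(q-n)(q-2r)}{q(2n-q)}>0,
\]
so $\lambda^*>2n$. The initial arc of $\mathcal C_1^+$ has the form $\zeta=\frac t2\sin2\vartheta+O(t^2)$ in $\mathcal X$ and $\lambda=2n+O(t)$, with $t>0$. From $e^\chi=(1+\zeta\cot\vartheta)/(1-\zeta\tan\vartheta)$ and \eqref{eq:v}, we get $\chi=t+O(t^2)$ and $v=O(t^2)$, uniformly in $\ell$. Equation \eqref{eq:N} holds for all exponents, and integrating it gives $\int W\cN=0$. Since $\beta-\alpha=\lambda-2n=O(t)$, this reads
\[
 (\lambda-2n)\,t\,\E_0\sigma'(\ell)+\frac{p+q}2\,t^2\,\E_0\sigma''(\ell)=O(t^3).
\]
The beta integral gives $\E_0\sigma''/\E_0\sigma'=(r-s)/(n+4)$. Hence
\[
 \lambda-2n=\frac{(p+q)(s-r)}{2(n+4)}\,t+O(t^2)<0
\]
for small $t>0$. The connected set $\mathcal C_1^+$ consists of nonconstant solutions, and it contains points with $\lambda<2n$ and points with $\lambda>2n$. So it contains a point with $\lambda=2n$, which proves (2).
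\end{proof}

\end{document}
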